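\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\textbf{Classification of multi-component Harry Dym equations
and their transformation into the vector Hirota--Satsuma system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Harry Dym equation of Popowicz is the case $N=2$ of an
$N$-component equation, which is transformed, for every $N$, into the
vector Hirota--Satsuma system. This equation is proved to be the only
non-triangular system $w_t=F(w)_{xxx}$ with $N\ge2$ components that has
nondegenerate polynomial symmetries of arbitrarily high order, provided
that the Jacobian of $F$ is invertible and diagonalizable and has a
non-constant spectrum.
\end{abstract}

\section{Introduction}

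The two-component Harry Dym (HD) system
\begin{equation}\label{pop}
u_t=u^3\bigl(u^{-1/2}v^{3/2}\bigr)_{xxx},\qquad
v_t=v^3\bigl(v^{-1/2}u^{3/2}\bigr)_{xxx}
\end{equation}
was found by Popowicz \cite{Pop}, and Sakovich \cite{Sak} linked it by
four substitutions to the Hirota--Satsuma system \cite{HS}. In the
variables $w=(u^{-2},v^{-2})$ it belongs to the class
\begin{equation}\label{class}
w_t=F(w)_{xxx},\qquad w\in V=\mathbb C^N .
\end{equation}
Namely, it is the case $N=2$, $\langle w,w\rangle=w^1w^2$, of the vector
HD equation
\begin{equation}\label{vhd}
w_t=-2\bigl(\langle w,w\rangle^{-3/4}\,w\bigr)_{xxx},
\end{equation}
where $\langle\cdot,\cdot\rangle$ is a nondegenerate symmetric bilinear
form. We extend the result of \cite{Sak} to every $N$, and then show
that it covers all integrable systems \eqref{class} that are
non-triangular and of HD type.

These terms have the following meaning. All considerations are local,
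and $F$ is analytic on a connected domain. The separant of \eqref{class}
is the matrix $A=F'(w)$. The system is \emph{of HD type} if, on an open
set, $A$ is invertible and diagonalizable and at least one of its
eigenvalues is not constant. Multiple eigenvalues are allowed. The
system is \emph{triangular} if the matrices $A(w)$ have a common
invariant subspace other than $0$ and $V$, that is, if a linear change
of $w$ splits off a closed subsystem.

Let $D$ be the total $x$-derivative and $w_j=D^jw$. A \emph{symmetry of
order $n$} is a flow that commutes with \eqref{class} and has the
right-hand side
\begin{equation}\label{G}
G=B(w)\,w_n+\cdots,
\end{equation}
where the dots denote a polynomial in $w_1,\dots,w_{n-1}$ with
coefficients analytic in $w$. It is \emph{nondegenerate} if
$\det B\not\equiv0$. We call \eqref{class} \emph{integrable} if it has
nondegenerate symmetries of arbitrarily high order.

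\begin{theorem}\label{t1}
For every $N\ge2$, a chain of transformations takes the solutions of
\eqref{vhd} to solutions of the vector Hirota--Satsuma system
\begin{equation}\label{vhs}
r_t=r_{yyy}-3rr_y+24\,s\cdot s_y,\qquad s_t=-2s_{yyy}+3rs_y,
\end{equation}
where $r$ is a scalar and $s$ has $N-1$ components. Locally, every
solution of \eqref{vhs} is obtained in this way.
\end{theorem}

\begin{theorem}\label{t2}
Let $N\ge2$. A non-triangular system \eqref{class} of HD type is
integrable if and only if, after shifts of $w$ and $F$ by constant
vectors, it has the form \eqref{vhd}. For $N=2$, a single nondegenerate
symmetry of order $n\ge6$ forces this form.
\end{theorem}

Thus, up to affine changes of $w$, there is exactly one such system for
each $N\ge2$, and for $N=2$ it is \eqref{pop}.

The closest earlier results are these. Popowicz \cite{Pop2} applied the
substitutions of \cite{Sak} to three more two-component systems, derived
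from chosen Lax operators. The spectral problem of \eqref{pop} is that
of a vibrating beam, which Beals and Szmigielski \cite{BS} wrote as a
matrix string. Hone, Novikov and Szmigielski \cite{HNS} studied its
Clifford algebra version and the associated vector Camassa--Holm
equations. For two components, they linked these to the
Hirota--Satsuma hierarchy and classified a family of Camassa--Holm type
systems. The Lax operator in Section~\ref{s4} is a Clifford string of
this kind. The system \eqref{vhs} and its Miura map are given by
Tsuchida and Wolf \cite{TW}. The equation
$w_t=\langle w,w\rangle^{3/2}w_{xxx}$, also called a vector HD equation
\cite{Sok}, has a scalar separant and differs from \eqref{vhd}.

Third-order systems have been classified with two components and a
constant separant \cite{Bal,MNW}, or with orthogonal invariance assumed
from the start \cite{TW,MS}. In Theorem~\ref{t2}, $N$ is arbitrary, and
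both the orthogonal invariance and the Hamiltonian structure are
conclusions. The proof combines canonical conserved densities \cite{MSY}
with the symbolic method and the Skolem--Mahler--Lech theorem, whose use
for symmetries goes back to Beukers, Sanders and Wang \cite{BSW}.

\section{Transforming the vector HD equation}\label{s2}

This section holds over $\mathbb C$, and also over $\mathbb R$, for any
signature, in the region $\langle w,w\rangle>0$.

First, we separate the length and the direction of $w$:
\begin{equation}\label{step1}
w=a^{-2}\nu,\qquad a=\langle w,w\rangle^{-1/4},\qquad
\langle\nu,\nu\rangle=1 .
\end{equation}
Then \eqref{vhd} reads $(a^{-2}\nu)_t=-2(a\nu)_{xxx}$. Its components
along $\nu$ and orthogonal to $\nu$ are
\begin{equation}\label{anu}
\begin{split}
a_t&=a^2\omega_x,\qquad
\omega=aa_{xx}-\tfrac12a_x^2-\tfrac32a^2\langle\nu_x,\nu_x\rangle,\\
\nu_t&=-2a^2\bigl[(a\nu)_{xxx}\bigr]^\perp .
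\end{split}
\end{equation}

Second, as in \cite{Ibr,Sak}, we change the independent variable. By
\eqref{anu}, the form $dy=a^{-1}dx-\omega\,dt$ is closed. Hence
\begin{equation}\label{step2}
x=p(y,t),\qquad p_y=a,\qquad p_t=a\omega .
\end{equation}
Put $f=p_{yy}/p_y$ and $\Sigma=f_y-\frac12f^2$. We have
$a\partial_x=\partial_y$,
$\partial_t|_y=\partial_t|_x+\omega\partial_y$, and
\begin{equation*}
a^2\partial_x^3\circ a=(\partial_y-f)\partial_y(\partial_y+f)
=\partial_y^3+2\Sigma\partial_y+\Sigma_y .
\end{equation*}
Therefore \eqref{anu} becomes
\begin{equation}\label{pnu}
p_t=p_y\bigl(\Sigma-\tfrac32\langle\nu_y,\nu_y\rangle\bigr),\qquad
\nu_t=-2\nu_{yyy}^\perp
-\bigl(3\Sigma+\tfrac32\langle\nu_y,\nu_y\rangle\bigr)\nu_y .
\end{equation}

Third, we use a parallel frame, a familiar device for curve flows
\cite{LP}. Take an $(N-1)$-dimensional space with a scalar product
$X\cdot Y$, and linear maps $E(y,t)$ from it onto $\nu^\perp$ such that
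$\langle EX,EY\rangle=-X\cdot Y$. Solving a linear equation in $y$, we
can make $E_yX$ proportional to $\nu$ for every constant $X$. This
defines a vector $g$ by
\begin{equation}\label{step3}
\nu_y=2Eg,\qquad E_yX=2(g\cdot X)\nu .
\end{equation}
Write $\mu=g\cdot g$. Then $\langle\nu_y,\nu_y\rangle=-4\mu$ and
$\nu_{yyy}^\perp=2E(g_{yy}+4\mu g)$, so \eqref{pnu} gives
\begin{equation}\label{framet}
\begin{split}
&\nu_t=2E\zeta,\qquad \zeta=-2g_{yy}-(3\Sigma+2\mu)g,\\
&E_tX=2(\zeta\cdot X)\nu+E\Omega X,
\end{split}
\end{equation}
with a skew-symmetric $\Omega$. The compatibility conditions of
\eqref{step3} and \eqref{framet} are
\begin{equation*}
g_t=\zeta_y-\Omega g,\qquad
\Omega_yX=4(g\cdot X)\zeta-4(\zeta\cdot X)g .
\end{equation*}
The second condition integrates to
\begin{equation}\label{Omega}
\Omega X=8(g_y\cdot X)g-8(g\cdot X)g_y,
\end{equation}
where an additive skew matrix $\Omega_0(t)$ has been removed by a
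$t$-dependent rotation of the frame. Also, \eqref{step2} gives
$f_t=(\omega_y+f\omega)_y$ with $\omega=\Sigma+6\mu$. We arrive at the
polynomial system
\begin{equation}\label{mod}
\begin{split}
f_t&=\Phi:=\bigl(f_{yy}-\tfrac12f^3+6\mu_y+6f\mu\bigr)_y,\\
g_t&=\Psi:=-2g_{yyy}-3(\Sigma g)_y-6\mu_yg+6\mu g_y .
\end{split}
\end{equation}

Fourth, we set
\begin{equation}\label{step4}
r=f_y+\tfrac12f^2+2\mu,\qquad s=g_y+fg .
\end{equation}
Up to scaling, this is the Miura map of \cite[Sec.~4.2.25]{TW}, which
generalizes that of Wilson \cite{Wil}. For arbitrary functions $f$ and
$g$,
\begin{equation}\label{ident}
\begin{split}
(\partial_y+f)\Phi+4g\cdot\Psi&=r_{yyy}-3rr_y+24\,s\cdot s_y,\\
(\partial_y+f)\Psi+\Phi g&=-2s_{yyy}+3rs_y .
\end{split}
\end{equation}
Indeed, with numerical subscripts for $y$-derivatives, both sides of the
first identity equal
\begin{align*}
&f_4+ff_3-\tfrac32f^2f_2-3ff_1^2-\tfrac32f^3f_1
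+2\mu_3+24g_1\cdot g_2+12f\mu_2\\
&\quad+(6f_1+9f^2)\mu_1+(18ff_1-6f_2)\mu-12\mu\mu_1,
\end{align*}
and both sides of the second equal
\begin{align*}
&-2g_4-2fg_3+(\tfrac32f^2-3f_1)g_2+(\tfrac32f^3+3ff_1-6f_2)g_1\\
&\quad+(\tfrac32f^2f_1+3f_1^2-2f_3)g+6\mu s_1 .
\end{align*}
Hence \eqref{step4} maps \eqref{mod} to \eqref{vhs}.

To reverse the chain, let $(r,s)$ solve \eqref{vhs}. Use \eqref{step4}
to eliminate the $y$-derivatives of $f$ and $g$ from \eqref{mod}. On a
line $y=y_0$ this leaves ordinary differential equations in $t$. Solve
them, and extend $f$ and $g$ off that line by solving \eqref{step4} in
$y$. By \eqref{ident}, the differences $f_t-\Phi$ and $g_t-\Psi$ satisfy
a homogeneous linear first-order system in $y$. They vanish at $y_0$, so
\eqref{mod} holds.

The linear equations \eqref{step3} and \eqref{framet}, with $\Omega$
given by \eqref{Omega}, are now compatible. They preserve the scalar
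products of the frame, and they determine $\nu$. Finally, $a$ and $p$
are found from the closed forms
\begin{equation*}
d\log a=f\,dy+(\omega_y+f\omega)\,dt,\qquad dp=a\,dy+a\omega\,dt .
\end{equation*}
This gives a solution of \eqref{pnu}, and thus of \eqref{vhd}.

Theorem~\ref{t1} is proved. For $N=2$ one has $\nu=(e^{-2b},e^{2b})$,
$g=b_y$ and $\Omega=0$, and the chain \eqref{step1}, \eqref{step2},
\eqref{step3}, \eqref{step4} reduces to that of \cite{Sak}.

\section{Classifying the systems of HD type}\label{s3}

Let \eqref{class} be non-triangular, of HD type and integrable. We
shrink the domain so that the distinct eigenvalues $\lambda_i$ of $A$,
their cube roots, and the projectors $\pi_i$ onto the eigenspaces $V_i$
are analytic. Let $T=F''$, a symmetric bilinear map $V\times V\to V$.
For a local section $X$ of $V_j$, the derivative of $AX=\lambda_jX$ in a
direction $Y$ gives
\begin{equation}\label{eig}
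\begin{split}
\pi_jT(X,Y)&=(\partial_Y\lambda_j)X,\\
\pi_iT(X,Y)&=(\lambda_j-\lambda_i)\,\pi_i\partial_YX\qquad(i\ne j).
\end{split}
\end{equation}

Assign the degree $j$ to $w_j$ and to $D^j$. The right-hand side $K$ of
\eqref{class} is homogeneous, so the part of degree $n$ of a symmetry
\eqref{G} is again a symmetry. We therefore assume that $G$ is
homogeneous and nondegenerate, with $n\ge6$. An asterisk denotes
linearization, so the symmetry condition is $K_*G=G_*K$.

\medskip
First, we find the eigenvalues of $B$. Substitute
$w=w_0+\varepsilon_1Xe^{\xi x}+\varepsilon_2Ye^{\eta x}$, with constant
vectors $w_0,X,Y$, and put $\kappa=\xi+\eta$. The coefficient of
$\varepsilon_1\varepsilon_2e^{\kappa x}$ in $K$ is $\kappa^3T(X,Y)$. In
$G$ it is a bilinear map $U(X,Y)$, polynomial in $\xi$ and $\eta$, which
equals $\xi^n(\partial_YB)X$ at $\eta=0$.

The linear terms of the symmetry condition give $AB=BA$. For $X\in V_j$
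and $Y\in V_l$, the terms with $\varepsilon_1\varepsilon_2$ give
\begin{equation}\label{reson}
\begin{split}
&(\lambda_i\kappa^3-\lambda_j\xi^3-\lambda_l\eta^3)\,\pi_iU(X,Y)\\
&\quad=\kappa^3\pi_i\bigl[\kappa^nBT(X,Y)-\xi^nT(BX,Y)
-\eta^nT(X,BY)\bigr].
\end{split}
\end{equation}
For $i=j$, by \eqref{eig}, this becomes
\begin{equation}\label{reson2}
\begin{split}
&\bigl(\lambda_j(\kappa^3-\xi^3)-\lambda_l\eta^3\bigr)\pi_jU(X,Y)\\
&\quad=\kappa^3\bigl[(\kappa^n-\xi^n)(\partial_Y\lambda_j)BX
-\eta^n(\partial_{BY}\lambda_j)X\bigr].
\end{split}
\end{equation}
The terms linear in $\eta$ yield
$3\lambda_j\pi_j(\partial_YB)\pi_j=n(\partial_Y\lambda_j)B\pi_j$. Since
$B$ is block diagonal and $\partial_Y\pi_j$ has zero diagonal blocks,
\begin{equation*}
\partial_Y\tr(\pi_jB^m)=\frac{mn}{3}\,
\frac{\partial_Y\lambda_j}{\lambda_j}\,\tr(\pi_jB^m),\qquad m\ge1 .
\end{equation*}
So the eigenvalues of $B$ on $V_j$ are $C\lambda_j^{n/3}$ with constants
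$C$. These constants are nonzero because $G$ is nondegenerate.

\medskip
Second, we show that all ratios $\lambda_i/\lambda_j$ are constant.
Suppose that $\pi_iT(V_j,V_l)\ne0$ on an open set. Put
$z_0=\lambda_i^{1/3}\kappa$, $z_1=\lambda_j^{1/3}\xi$ and
$z_2=\lambda_l^{1/3}\eta$. As $(\xi:\eta)$ varies, the point
$(z_0:z_1:z_2)$ runs over the projective line
\begin{equation}\label{line}
\lambda_i^{-1/3}z_0=\lambda_j^{-1/3}z_1+\lambda_l^{-1/3}z_2 .
\end{equation}
The left-hand side of \eqref{reson} vanishes where this line meets the
smooth cubic $z_0^3=z_1^3+z_2^3$. The bracket in \eqref{reson} is a
linear operator applied to the nonzero bilinear map
$\pi_iT|_{V_j\times V_l}$. The eigenvalues of this operator are
\begin{equation}\label{forms}
C_0z_0^n-C_1z_1^n-C_2z_2^n,
\end{equation}
for finitely many triples of nonzero constants. Thus, at each
intersection point, either $z_0$ or one of the forms \eqref{forms}
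vanishes.

No form \eqref{forms} vanishes on the whole cubic. Indeed, at $z_1=1$
and $z_0=(1+z_2^3)^{1/3}$, the coefficient of $z_2^3$ in its expansion
is $nC_0/3\ne0$. Hence the intersection points lie in a finite set
independent of $w$. The line \eqref{line} either joins two points of
this set or is tangent to the cubic at one of them. Only finitely many
lines do so. By continuity and analyticity,
$\lambda_i:\lambda_j:\lambda_l$ is constant.

Now let $V'$ be the sum of those $V_j$ for which $\lambda_j/\lambda_1$
is constant. If $V_j\subset V'$ and $V_i\not\subset V'$, we have just
shown that $\pi_iT(V_j,V)=0$. By \eqref{eig}, the derivatives of
sections of $V'$ lie in $V'$. So $V'$ is a constant invariant subspace,
and $V'=V$ because the system is non-triangular. Therefore
\begin{equation}\label{rho}
\lambda_i=c_i\rho^{-3},
\end{equation}
with nonzero constants $c_i$ and a non-constant function $\rho(w)$.

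\medskip
Third, we restrict the directions in which $\rho$ varies. Call
$\lambda_l$ \emph{active} if $d\rho$ does not vanish identically on
$V_l$. At least one eigenvalue is active. After shrinking the domain,
$d\rho$ is nonzero on each active $V_l$ at every point. For
$X,Y\in V_l$, the symmetry of $T$ and \eqref{eig} give
$(\partial_Y\lambda_l)X=(\partial_X\lambda_l)Y$. Hence an active
eigenvalue is simple. Let $\beta_l$ be the eigenvalue of $B$ on $V_l$.

Let $\lambda_l$ be active, $j\ne l$, and $\tau=c_l/c_j\ne1$. Define
nonzero numbers $\alpha_\pm$ by
\begin{equation*}
\alpha_++\alpha_-=1,\qquad \alpha_+\alpha_-=\tfrac13(1-\tau),
\end{equation*}
so that $\alpha_+^3+\alpha_-^3=\tau$. At $\eta=1$, $\kappa=\alpha_\pm$,
$\xi=-\alpha_\mp$, the left-hand side of \eqref{reson2} vanishes. Since
$\partial_Y\lambda_j\ne0$ for $0\ne Y\in V_l$, we obtain
\begin{equation}\label{beta}
\bigl(\alpha_\pm^n-(-\alpha_\mp)^n\bigr)BX=\beta_lX,\qquad X\in V_j .
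\end{equation}
For even $n$ the two signs would give $\beta_l=0$, so $n$ is odd.

Suppose that $\lambda_j$ is active too, and let $\tilde\alpha_\pm$
correspond to $1/\tau$. Applying \eqref{beta} in both directions, we
find
\begin{equation}\label{sml}
(\alpha_+^n+\alpha_-^n)(\tilde\alpha_+^n+\tilde\alpha_-^n)=1
\end{equation}
for infinitely many $n$. By the Skolem--Mahler--Lech theorem
\cite{Lech}, a complex linear recurrence sequence with infinitely many
zeros vanishes on an infinite arithmetic progression. So \eqref{sml}
holds for all $n=n_0+Mm$, $m\ge0$, with some $n_0$ and $M\ge1$.

Assume that $|\alpha_+|>|\alpha_-|$. Write the second factor of
\eqref{sml} as a combination of exponentials $\theta^m$ with distinct
bases and nonzero coefficients. Let $\theta'$ and $\theta''$ be bases of
largest and smallest modulus. In the expanded product, each of the bases
$\alpha_+^M\theta'$ and $\alpha_-^M\theta''$ occurs exactly once.
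Distinct exponentials are linearly independent, so both bases must equal
$1$. This is impossible, as their moduli differ.

Thus $|\alpha_+|=|\alpha_-|$. Together with $\alpha_++\alpha_-=1$, this
gives $\alpha_-=\overline{\alpha_+}$ and
$\frac13(1-\tau)=|\alpha_+|^2\ge\frac14$. So $\tau$ is real and
$\tau\le\frac14$. Likewise $1/\tau\le\frac14$, whence $\tau<0$. Three
numbers cannot have pairwise negative ratios, so \emph{at most two
eigenvalues are active}. This is the only place where more than one
symmetry is used, and it is not needed for $N=2$.

\medskip
Fourth, we derive three conserved densities, adapting the procedure of
\cite{MSY} to a simple eigenvalue in the presence of multiple ones. From
now on, eigenvalues are repeated according to their multiplicities. Let
$Q$ be a matrix of analytic eigenvectors $e_1,\dots,e_N$, let
$\Lambda=Q^{-1}AQ$, and let $\Gamma=Q^{-1}dQ$, that is,
$de_j=\sum_i\Gamma^i_je_i$. In operators and densities, the one-form
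$\Gamma^i_j$ is evaluated on $w_x$. Let $\lambda_1$ be active, normalize
$\rho$ by $\lambda_1=\rho^{-3}$, and put $a=1/\rho$.

Linearizing the symmetry condition shows that $[D_t-K_*,G_*]$ is the
derivative of $K_*=D^3\circ A$ along $G$. Hence its order is at most
$3$. Conjugation by $A^{-1}Q$ turns $D_t-K_*$ into
$D_t-\Lambda(D+\Gamma)^3$ plus a term of order zero, and
\begin{equation*}
(D+\Gamma)^3=D^3+3\Gamma D^2+3(\Gamma_x+\Gamma^2)D+O(D^0).
\end{equation*}
A further conjugation, by a formal series
$I+\sum_{m\ge1}\Theta_mD^{-m}$, makes the operator block diagonal, with
blocks of sizes $1$ and $N-1$. The block off-diagonal matrices
$\Theta_m$ are found successively from equations of the form
$[\Lambda,\Theta_m]=(\text{known terms})$, which are solvable because
$\lambda_1$ is simple. In particular,
$(\Theta_1)^j_1=3\lambda_j\Gamma^j_1/(\lambda_1-\lambda_j)$. The scalar
block is therefore $D_t-k$, where
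\begin{equation}\label{k}
\begin{split}
k&=a^3\bigl[(D+\Gamma^1_1)^3+3qD\bigr]+O(D^0),\\
q&=\sum_{j\ne1}\frac{\lambda_1+2\lambda_j}{\lambda_1-\lambda_j}\,
\Gamma^1_j\Gamma^j_1 .
\end{split}
\end{equation}
Its cube root is
\begin{equation}\label{root}
k^{1/3}=a(D+\Gamma^1_1)-a_x
+\bigl(aq+\tfrac23a_{xx}-\tfrac13a_x^2/a\bigr)D^{-1}+O(D^{-2}).
\end{equation}

The $(1,1)$ entry of the conjugated $G_*$ has the leading term
$Ca^nD^n$. Divide it by $C$ and take the $n$th root $R=aD+\cdots$. Since
$D_t-[k,\cdot\,]$ is a derivation,
\begin{equation}\label{R}
\ord\bigl(R_t-[k,R]\bigr)\le3-(n-1)\le-2 .
\end{equation}
All these series are homogeneous, so
$R=k^{1/3}+\phi-\frac13Jk^{-1/3}+O(D^{-2})$, where $\phi$ and $J$ have
degrees $1$ and $2$. The coefficient of $D^2$ in \eqref{R} gives
$\phi_x=0$, hence $\phi=0$. The coefficient of $D$ then gives
\begin{equation}\label{d0}
\rho_t=J_x .
\end{equation}

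The residue of a commutator is a total derivative \cite{Dic}. Thus
\eqref{R} shows that $\res R$ is a conserved density. Moreover,
$\res(R_tR^{-1})=(\Gamma^1_1-a_x/a)_t$ and
$[k,R]R^{-1}=[kR^{-1},R]$, so $\Gamma^1_1$ is conserved as well. Modulo
total derivatives, the three conserved densities are
\begin{equation}\label{dens}
\rho,\qquad\Gamma^1_1,\qquad
h=\rho^{-1}q-\tfrac13\rho^{-3}\rho_x^2-\tfrac13\rho J .
\end{equation}

\medskip
Fifth, we use these densities to exclude two active eigenvalues. The
variational derivative $\chi$ of a conserved density satisfies
\begin{equation}\label{cosym}
D_t\chi=A^{\mathsf T}D^3\chi .
\end{equation}
If $\chi=P(w)w_m+(\text{lower order})$ with $m\ge1$, the coefficient of
$w_{m+3}$ gives $PA=A^{\mathsf T}P$. For the bilinear form $P$ this
means that
\begin{equation}\label{block}
P(e_i,e_j)=0\quad\text{whenever}\quad\lambda_i\ne\lambda_j .
\end{equation}

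For $\chi=d\rho$, take $z=F(w)$ as local coordinates. Then
$z_t=Az_{xxx}$, and the terms with $z_xz_{xx}$ in \eqref{cosym} show
that $\chi$ is affine in $z$. Thus
\begin{equation}\label{S}
d\rho=SF+\mathrm{const},\qquad SA=A^{\mathsf T}S,
\end{equation}
with a constant matrix $S$. The Hessian $SA$ of $\rho$ is symmetric and
$A$ is invertible, so $S$ is symmetric. The form $S$ satisfies
\eqref{block}. Its kernel is invariant under every $A(w)$, so $S$ is
either zero or nondegenerate.

By \eqref{d0} and \eqref{S}, $J=d\rho(F_{xx})-\frac12S(F_x,F_x)$. After
an integration by parts, $h$ becomes a quadratic form in $w_x$:
\begin{equation}\label{h}
h\equiv\rho^{-1}q-\tfrac13\rho^{-3}\rho_x^2
+\tfrac13\rho_x\,d\rho(Aw_x)+\tfrac12\rho\,S(Aw_x,Aw_x).
\end{equation}
Its polar form satisfies \eqref{block}, and so does the two-form
$d\Gamma^1_1=-\sum_j\Gamma^1_j\wedge\Gamma^j_1$, because these are, up
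to constant factors, the leading coefficients of the corresponding
variational derivatives.

Suppose that $\lambda_1$ and $\lambda_2$ are both active, and put
$\tau=\lambda_2/\lambda_1$ and $\varphi_j=d\rho(e_j)/\rho$. Then
$\varphi_1\varphi_2\ne0$, while $\varphi_j=0$ for $j\ge3$. From
\eqref{eig} and the symmetry of $T$,
\begin{equation}\label{gam}
\Gamma^i_j(e_i)=\frac{3\lambda_i\varphi_j}{\lambda_i-\lambda_j},
\qquad i=1,2,\quad j\ne i .
\end{equation}
So $\Gamma^1_j(e_1)=\Gamma^2_j(e_2)=0$ for $j\ge3$. For such $j$,
differentiating $d\rho(e_j)=0$ along $e_2$ gives
\begin{equation*}
S(Ae_2,e_j)+\rho\varphi_1\Gamma^1_j(e_2)+\rho\varphi_2\Gamma^2_j(e_2)=0,
\end{equation*}
whence $\Gamma^1_j(e_2)=0$. Thus the terms with $j\ge3$ in $q$ and in
$d\Gamma^1_1$ vanish on the plane spanned by $e_1$ and $e_2$.

The condition $d\Gamma^1_1(e_1,e_2)=0$ and \eqref{gam} now give
\begin{equation*}
\Gamma^1_2(e_2)\Gamma^2_1(e_1)=\Gamma^1_2(e_1)\Gamma^2_1(e_2)
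=-\frac{9\tau}{(1-\tau)^2}\,\varphi_1\varphi_2 .
\end{equation*}
Put $w_x=\varepsilon_1e_1+\varepsilon_2e_2$ in \eqref{h}. The
coefficient of $\varepsilon_1\varepsilon_2$ must vanish, and it equals
\begin{equation*}
\frac{\varphi_1\varphi_2}{\rho}
\left[-\frac{18\tau(1+2\tau)}{(1-\tau)^3}-\frac23+\frac{1+\tau}{3}\right].
\end{equation*}
The same argument applies with $\lambda_1$ and $\lambda_2$ interchanged,
which replaces $\tau$ by $1/\tau$. Hence
\begin{equation*}
(1-\tau)^4+54\tau(1+2\tau)=0,\qquad(1-\tau)^4+54\tau^2(\tau+2)=0 .
\end{equation*}
The difference of these equations is $54\tau(1-\tau^2)=0$. Since
$\tau\ne0,1$, we get $\tau=-1$, and then both equations read $70=0$.
This contradiction shows that \emph{$\lambda_1$ is the only active
eigenvalue}.

\medskip
Sixth, we determine $F$. The kernel of $d\rho$ is spanned by
$e_2,\dots,e_N$. If $S=0$, it is a constant invariant hyperplane, which
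is excluded. So $S$ is nondegenerate. After a shift of $F$, \eqref{S}
reads $d\rho=S(F,\cdot)$. Then $S(T(X,Y),Z)$ is the third derivative of
$\rho$ and is totally symmetric. The eigenspaces of $A$ are
$S$-orthogonal, so we may take the $e_j$ orthonormal. Then
$F=\rho\varphi e_1$, where $\varphi=d\rho(e_1)/\rho\ne0$.

Let $j\ge2$. Differentiating $S(F,e_j)=0$ along $e_j$, and using
\eqref{eig}, we get
\begin{equation*}
\begin{split}
&\lambda_j+\rho\varphi\,\Gamma^1_j(e_j)=0,\\
&(\lambda_j-\lambda_1)\Gamma^1_j(e_j)=S(T(e_j,e_1),e_j)
=-3\lambda_j\varphi .
\end{split}
\end{equation*}
Hence $\lambda_j-\lambda_1=3\rho\varphi^2$. So all $\lambda_j$ with
$j\ge2$ have one value $c\rho^{-3}$, and
$S(F,F)=\frac13(c-1)\rho^{-2}$. The derivative of the last relation
along $e_1$ is $2\rho^{-2}\varphi=-\frac23(c-1)\rho^{-2}\varphi$.
Therefore
\begin{equation*}
c=-2,\qquad S(F,F)=-\rho^{-2}.
\end{equation*}

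The Jacobian of $\rho^3F$ is $X\mapsto\rho^3AX+3\rho^2S(F,X)F$. It
multiplies $e_1$ by $1-3=-2$, and every other $e_j$ by $-2$ as well.
Thus $\rho^3F=-2w$ after a shift of $w$. Now $S(F,F)=-\rho^{-2}$ gives
$\rho^4=-4S(w,w)$. With $\langle\cdot,\cdot\rangle=-4S$, we obtain
$F=-2\langle w,w\rangle^{-3/4}w$.

The system is therefore \eqref{vhd}. This proves the necessity in
Theorem~\ref{t2}, together with the assertion about $N=2$.

\section{Constructing the higher symmetries}\label{s4}

It remains to show that \eqref{vhd} has all the required properties. In
the notation \eqref{step1}, its separant is
\begin{equation*}
AX=-2a^3X+3a^3\langle\nu,X\rangle\nu .
\end{equation*}
The eigenvalues are $a^3$ on $\nu$, which is active, and $-2a^3$ on
$\nu^\perp$. So the system is of HD type. A common invariant subspace
containing $X\ne0$ contains every $w$ of the domain with
$\langle w,X\rangle\ne0$, and is therefore $V$. So the system is
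non-triangular.

Choose matrices $\gamma(X)$, linear in $X\in V$, such that
$\gamma(X)^2=\langle X,X\rangle I$. Put
\begin{equation*}
W=\gamma(w),\quad Z=\gamma(a\nu),\quad
L=W^{-1}D^2,\quad H=4ZD-2Z_x .
\end{equation*}
We have $ZW=WZ=a^{-1}$ and $Z_xW+WZ_x=2a_xa^{-2}$. These relations give
\begin{equation*}
WH=(4ZD+6Z_x)W,\qquad D^2H=(4ZD+6Z_x)D^2-2Z_{xxx},
\end{equation*}
and hence $W[H,L]=2Z_{xxx}$. Since \eqref{vhd} is $W_t=-2Z_{xxx}$, it
implies the Lax equation $L_t=[HL,L]$.

The operator $L^2=a^4D^4+\cdots$ has a scalar leading coefficient. It
therefore has a unique fourth root $\mathcal L=aD+\cdots$, which obeys
the same Lax equation. So $h_m=\tr\res\mathcal L^m$ is a conserved
density, homogeneous of degree $m+1$. Regard its variational derivative
$\chi_m$ as a vector by means of $\langle\cdot,\cdot\rangle$. The
separant is self-adjoint, so \eqref{cosym} shows that $G=D^3\chi_m$
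satisfies $D_tG=D^3(AG)$. Thus $G$ is a homogeneous symmetry of the form
\eqref{G}, with $n=m+4$.

Let $m\ge3$ be odd. To compute the eigenvalue $\beta$ of $B$ on $\nu$,
it suffices to restrict $h_m$ to functions $w=a^{-2}\nu$ with constant
$\nu$. There $\mathcal L=(a^2D^2)^{1/2}I$, and with $\partial_y=aD$,
\begin{equation*}
a^{-1/2}\circ a^2D^2\circ a^{1/2}=\partial_y^2+\tfrac12\Sigma,\qquad
\Sigma=aa_{xx}-\tfrac12a_x^2 .
\end{equation*}
Residues are unchanged by conjugation with a function, and
$\res_x(\cdot)\,dx=\res_y(\cdot)\,dy$. Hence $h_m\,dx$ is a nonzero
multiple of the KdV density
$\res_y(\partial_y^2+\frac12\Sigma)^{m/2}\,dy$. Modulo total
derivatives, this residue is a nonzero multiple of
$(\partial_y^{(m-3)/2}\Sigma)^2$ plus terms at least cubic in $\Sigma$
\cite{Dic}. The part of $h_m$ that is quadratic in the derivatives of
$a$ is therefore equivalent to $(D^{(m+1)/2}a)^2$ times a nonzero
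function of $a$. So $\beta\ne0$.

The derivation of \eqref{beta} did not use nondegeneracy. Applied with
$\tau=-\frac12$ and $\alpha_\pm=\frac12(1\pm i)$, it gives
\begin{equation*}
(\alpha_+^n+\alpha_-^n)BX=\beta X,\qquad X\in\nu^\perp .
\end{equation*}
Hence $B$ is invertible. Thus \eqref{vhd} has a nondegenerate symmetry
of every odd order $n\ge7$, and the proof of Theorem~\ref{t2} is
complete.

\section{Conclusion}

The link between the equation of Popowicz and the Hirota--Satsuma system
is the two-component case of a general fact. For every $N\ge2$, the
class \eqref{class} contains exactly one integrable non-triangular
system of HD type, up to affine changes of $w$. This system is
\eqref{vhd}, and its solutions cover, locally, all solutions of the
vector Hirota--Satsuma system \eqref{vhs}. In particular, integrability
forces the ratio $-2$ of the dispersion coefficients in \eqref{vhs}, as
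well as the Hamiltonian form $w_t=D^3\nabla(-4\langle w,w\rangle^{1/4})$.

The classification does not cover triangular systems, non-polynomial
symmetries, or separants that are singular, non-diagonalizable or of
constant spectrum. We also leave open whether a single higher symmetry
suffices when $N\ge3$.

\end{document}
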